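\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[A short proof of the temporal CLT over rotations]{A short proof of the temporal Central Limit Theorem for cocycles over rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Birkhoff sums of the centered indicator of $[0,\beta)$ along one orbit of a badly approximable rotation by $\alpha$. Bromberg and Ulcigrai showed that they obey a \emph{temporal Central Limit Theorem} when $\beta$ is badly approximable with respect to $\alpha$. We give a short elementary proof, with no renormalization, symbolic coding or Markov chains. Writing the difference of two random points as a small multiple of $\alpha$ plus a small translation shows directly that different scales are independent up to a bounded error. The same argument covers every $\beta\notin\Z\alpha+\Z$, and every mean zero function of bounded variation which is not an $L^2$ coboundary.
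\end{abstract}

\maketitle

\section{Introduction and results}

This article gives a new proof of the temporal Central Limit Theorem (CLT) of Bromberg and Ulcigrai \cite{BU}, which is Theorem \ref{thm:main} below. We fix the terminology in Section \ref{sec:limits} and review earlier work in Section \ref{sec:history}. The statements are in Section \ref{sec:results}, and Section \ref{sec:outline} explains the method and where its ingredients come from.

\subsection{Temporal and spatial limits}\label{sec:limits}

Let $R_\alpha(y)=y+\alpha$ be an irrational rotation of $\T=\R/\Z$. Integrals and $L^p$ norms on $\T$ refer to Lebesgue measure. The \emph{Birkhoff sums} of $f:\T\to\R$ are
\[
S_k(y)=\sum_{j=0}^{k-1}f(y+j\alpha),\qquad S_0=0 .
\]
In a \emph{spatial} limit theorem the point $y$ is random. In a \emph{temporal} one, in the language of \cite{DS1}, the point is fixed and the time $k$ is random. Thus $f$ satisfies a \emph{temporal CLT} along the orbit of $x$ if there are $A_n\in\R$ and $B_n\to\infty$ such that, for all $a<b$,
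\begin{equation}\label{eq:TCLT}
\lim_{n\to\infty}\frac1n\,\#\left\{1\le k\le n:\ \frac{S_k(x)-A_n}{B_n}\in[a,b]\right\}
=\frac1{\sqrt{2\pi}}\int_a^b e^{-u^2/2}\,du .
\end{equation}
The basic example is $f_\beta=\ind_{[0,\beta)}-\beta$ with $0<\beta<1$.

\subsection{Beck's theorem and later developments}\label{sec:history}

Beck \cite{Beck} established \eqref{eq:TCLT} for $f_\beta$ with $\alpha$ a quadratic irrational, $\beta$ rational and $x=0$. Renormalization of flows on staircase surfaces gave a second proof and removed the restriction on $x$ \cite{ADDS,DS1}. Bromberg and Ulcigrai \cite{BU} reached all badly approximable $\alpha$ and a class of irrational $\beta$. They code the rotation through Ostrowski expansions and Rokhlin towers, show that the resulting non-homogeneous Markov chain is $\varphi$-mixing, and apply Utev's CLT for mixing arrays. Theirs is the only earlier proof of Theorem \ref{thm:main} in full that we know of.

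For $\beta=1/2$, Dolgopyat and Sarig \cite{DS3} have since obtained finer results, including a local limit theorem, also by way of Markov chains. Borda \cite{Bo} adapted Beck's method to functions of bounded variation, when $\alpha=[0;a,a,\dots]$ and the variance grows fast enough. For almost every $\alpha$ there is no temporal limit theorem \cite{DS2,FH}. Spatial CLTs along subsequences of times were derived from decorrelation inequalities by Huveneers \cite{Hu} and by Conze and Le Borgne \cite{CL}.

\subsection{Main results and comments}\label{sec:results}

Write $\|u\|$ for the distance from $u\in\R$ to $\Z$. The number $\alpha$ is \emph{badly approximable} if for some $\gamma>0$
\begin{equation}\label{eq:BA}
\|j\alpha\|\ge\gamma/j\qquad\text{for all integers }j\ge1 .
\end{equation}
The number $\beta$ is \emph{badly approximable with respect to} $\alpha$ if $\inf_{j\in\Z\setminus\{0\}}|j|\,\|j\alpha-\beta\|>0$.

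\begin{thm}[Bromberg--Ulcigrai]\label{thm:main}
Suppose that $\alpha$ is badly approximable and that $\beta\in(0,1)$ is badly approximable with respect to $\alpha$. Then $f_\beta$ satisfies \eqref{eq:TCLT} for every $x\in\T$, with constants $A_n=A_n(\alpha,\beta,x)$ and $B_n=B_n(\alpha,\beta)\to\infty$.
\end{thm}

Call $f$ an \emph{$L^2$ coboundary} if $f=g-g\circ R_\alpha$ almost everywhere for some real $g\in L^2(\T)$. We use the hypothesis on $\beta$ only to exclude this possibility, so the proof gives the following at no extra cost.

\begin{thm}\label{thm:BV}
Suppose that $\alpha$ is badly approximable and that $f:\T\to\R$ has bounded variation and mean zero, and is not an $L^2$ coboundary. Then \eqref{eq:TCLT} holds for every $x\in\T$, with $B_n\to\infty$ independent of $x$. In particular this applies to $f_\beta$ whenever $\beta\notin\Z\alpha+\Z$.
\end{thm}

This answers the question, raised in \cite{BU}, whether more values of $\beta$ can be allowed. The range of $\beta$ is optimal: since $f_\beta(y)=\{y-\beta\}-\{y\}$, where $\{\cdot\}$ is the fractional part, the Birkhoff sums telescope and stay bounded when $\beta\in\Z\alpha+\Z$.

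\subsection{Proof tools and outline}\label{sec:outline}

Let $q_m$ be the continued fraction denominators of $\alpha$, and let $G_m$ be the average of $S_0,\dots,S_{q_m-1}$. For $k=O(q_N)$ we have $S_k(x)=G_N(x)-G_N(x+k\alpha)+O(1)$, so the task is to find the distribution of the single function $G_N$.

Split $G_N$ into a coarse part $G_m$ and a fine part $G_N-G_m$. Up to $O(1)$, the coarse part is unaffected by translations of size $1/q_m$, and the fine part by translations $k\alpha$ with $0\le k<q_m$. Every translation of $\T$ is a sum of one of each kind, and this makes the two parts independent up to $O(1)$. This observation, proved in Section \ref{sec:scales}, is the main point of the paper. In Section \ref{sec:CLT} we use it to cut $G_N$ into many nearly independent blocks, which gives a spatial CLT for $G_N$. In Section \ref{sec:proof} we check that the variance diverges and pass from Lebesgue measure to an arbitrary orbit.

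Beyond basic analysis, we quote only elementary properties of convergents, the Denjoy--Koksma inequality and L\'evy's continuity theorem. Several of the steps that we prove are classical. Averaging Birkhoff sums is the usual way to look for a transfer function, and cutting into blocks of equal variance is a standard form of Bernstein's method. Lemma \ref{lem:JN} is a case of the John--Nirenberg inequality \cite{JN}, with the usual stopping time proof. Lemma \ref{lem:eigen} is the eigenfunction argument of \cite{FKS,Pe}. Bounded mean oscillation has been used for the cohomological equation over rotations by Herman \cite{He2} and by Kozma and Lev \cite{KL}. For random walks on $\T$, a related device of Schatte produces independence by a small perturbation; see \cite{BB}.

\section{Separation of scales}\label{sec:scales}

From now on $\alpha$ satisfies \eqref{eq:BA}, and $f:\T\to\R$ has mean zero and total variation $V<\infty$. Unless we say otherwise, the constants in $O(\cdot)$ depend only on $\gamma$ and $V$.

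\subsection{Preliminaries on rotations}

The convergents $p_m/q_m$ of $\alpha$ are reduced fractions with $1=q_0\le q_1<q_2<\cdots$ and $|q_m\alpha-p_m|<1/q_{m+1}$. Comparing with \eqref{eq:BA}, we get
\begin{equation}\label{eq:ratio}
q_{m+1}\le q_m/\gamma .
\end{equation}
The Denjoy--Koksma inequality \cite[Chapter VI]{He1} says that
\begin{equation}\label{eq:DK}
|S_{q_m}(y)|\le V\qquad\text{for all }y\in\T,\ m\ge0 .
\end{equation}

\begin{lem}\label{lem:orbit}
\textup{(i)} For each $m\ge0$, every $w\in\T$ can be written as
\begin{equation}\label{eq:dec}
w=k\alpha+h,\qquad k\in\{0,\dots,q_m-1\},\quad |h|\le 2/q_m ,
\end{equation}
with $k$ and $h$ measurable functions of $w$.

\textup{(ii)} If $J$ is an arc and $n\ge1$, no point lies in more than $1+n|J|/\gamma$ of the arcs $J+j\alpha$, $0\le j<n$.
\end{lem}

\begin{proof}
(i) There is exactly one $k\in\{0,\dots,q_m-1\}$ with $w\in kp_m/q_m+[0,1/q_m)$ modulo $1$, and $|k\alpha-kp_m/q_m|<1/q_m$.

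(ii) By \eqref{eq:BA} the points $j\alpha$, $0\le j<n$, are at least $\gamma/n$ apart. So for any $z$, at most $1+n|J|/\gamma$ of them lie in the arc $z-J$.
\end{proof}

\subsection{Approximate transfer functions}

For $m\ge0$ and $0\le r\le s$ define
\[
G_m=\frac1{q_m}\sum_{j=0}^{q_m-1}S_j,\qquad X_{r,s}=G_s-G_r .
\]
These are bounded functions of mean zero. Since $G_0=0$, we have $X_{0,s}=G_s$.

\begin{lem}\label{lem:G}
For all $y\in\T$, $h\in\R$ and integers $m,k\ge0$,
\begin{align}
G_m(y+k\alpha)&=G_m(y)-S_k(y)+O(k/q_m),\label{eq:time}\\
G_m(y+h)&=G_m(y)+O(1+q_m|h|).\label{eq:space}
\end{align}
\end{lem}

\begin{proof}
Averaging the identity $S_j(y)-S_j(y+\alpha)=f(y)-f(y+j\alpha)$ over $0\le j<q_m$ gives
\[
G_m(y)-G_m(y+\alpha)=f(y)-S_{q_m}(y)/q_m .
\]
Summing along $k$ steps of the orbit and using \eqref{eq:DK}, we obtain \eqref{eq:time}.

For \eqref{eq:space} we may assume $|h|\le1/2$. Let $J$ be the closed arc of length $|h|$ joining $y$ to $y+h$. For $j<q_m$, the difference $|S_j(y+h)-S_j(y)|$ is at most the sum of the variations of $f$ on the arcs $J+l\alpha$, $0\le l<q_m$. By Lemma \ref{lem:orbit}(ii) this sum is at most $(1+q_m|h|/\gamma)V$. Now average over $j$.
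\end{proof}

\begin{cor}\label{cor:inv}
Let $r\le s$, $0\le k<q_m$ and $|h|\le2/q_m$. Then for all $y\in\T$:
\begin{enumerate}
\item[(a)] $X_{r,s}(y+k\alpha)=X_{r,s}(y)+O(1)$ if $r\ge m$;
\item[(b)] $X_{r,s}(y+h)=X_{r,s}(y)+O(1)$ if $s\le m+1$;
\item[(c)] $X_{m,m+1}(y)=O(1)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), apply \eqref{eq:time} to $G_s$ and $G_r$ and subtract; the term $S_k(y)$ cancels. Part (b) follows from \eqref{eq:space} and \eqref{eq:ratio}. Both parts apply to $X_{m,m+1}$, so by \eqref{eq:dec} any two of its values differ by $O(1)$. As its mean is zero, (c) follows.
\end{proof}

\subsection{The coupling}

Set
\[
\sigma_{r,s}=\|X_{r,s}\|_2,\qquad \sigma_m=\sigma_{0,m}=\|G_m\|_2,\qquad
\phi_{r,s}(t)=\int_\T e^{itX_{r,s}(y)}\,dy .
\]

\begin{prop}\label{prop:coupling}
For all $r\le m\le s$ and $t\in\R$,
\begin{align}
\sigma_{r,s}&=\bigl(\sigma_{r,m}^2+\sigma_{m,s}^2\bigr)^{1/2}+O(1),\label{eq:var}\\
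\phi_{r,s}(t)&=\phi_{r,m}(t)\,\phi_{m,s}(t)+O(|t|).\label{eq:char}
\end{align}
\end{prop}

\begin{proof}
Let $y$ and $y'$ be independent uniform points of $\T$. Write $y'-y=k\alpha+h$ as in \eqref{eq:dec}, and put
\[
z=y+h=y'-k\alpha .
\]
The difference $y'-y$ is independent of $y$, and hence so is $h$. Therefore $z$ is uniform. Corollary \ref{cor:inv}(b) gives $X_{r,m}(z)=X_{r,m}(y)+O(1)$, and Corollary \ref{cor:inv}(a) gives $X_{m,s}(z)=X_{m,s}(y')+O(1)$. Adding these, we find
\[
X_{r,s}(z)=X_{r,m}(y)+X_{m,s}(y')+O(1).
\]
The first two terms on the right are independent and have mean zero. Taking $L^2$ norms yields \eqref{eq:var}, and taking characteristic functions yields \eqref{eq:char}.
\end{proof}

\section{The CLT for approximate transfer functions}\label{sec:CLT}

Proposition \ref{prop:coupling} allows us to treat $G_N$ as a sum of independent blocks. To run the usual proof of the CLT we only need to bound their third moments.

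\subsection{Third moments}

Write $\langle u\rangle_J$ for the average of a function $u$ over an arc $J$. We identify $\T$ with $[0,1)$ in order to speak of dyadic arcs.

\begin{lem}[John--Nirenberg]\label{lem:JN}
Let $u$ be a bounded measurable function of mean zero, and let $K>0$. If $\langle|u-\langle u\rangle_J|\rangle_J\le K$ for all dyadic arcs $J$, then $\|u\|_3\le32K$.
\end{lem}

\begin{proof}
Assume $K=1$, and let $M<\infty$ be the supremum of $\langle|u-\langle u\rangle_J|^3\rangle_J^{1/3}$ over dyadic $J$. Fix $J$, and let $J_l$ be the maximal dyadic subarcs on which the average of $|u-\langle u\rangle_J|$ exceeds $8$. They are disjoint, with total length at most $|J|/8$. On the parent of $J_l$ this average is at most $8$, so $|\langle u\rangle_{J_l}-\langle u\rangle_J|\le16$. Off the arcs $J_l$, Lebesgue's differentiation theorem gives $|u-\langle u\rangle_J|\le8$ almost everywhere. Hence
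\[
|u-\langle u\rangle_J|\le16+\sum_l|u-\langle u\rangle_{J_l}|\,\ind_{J_l}\qquad\text{a.e. on }J .
\]
Taking normalized $L^3(J)$ norms and then the supremum over $J$, we get $M\le16+M/2$.
\end{proof}

\begin{prop}\label{prop:third}
For all $r\le s$ we have $\|X_{r,s}\|_3=O(1+\sigma_{r,s})$.
\end{prop}

\begin{proof}
Given a dyadic arc $J$, choose $m$ with $q_m\le1/|J|<q_{m+1}$, so that $\gamma\le q_m|J|\le1$. Let $\ell$ be the integer in $[r,s]$ nearest to $m$, and write $X_{r,s}=X_{r,\ell}+X_{\ell,s}$.

Either $X_{r,\ell}=0$ or $\ell\le m$. So by Corollary \ref{cor:inv}(b), $X_{r,\ell}$ is constant on $J$ up to $O(1)$. Likewise, either $X_{\ell,s}=0$ or $\ell\ge m$. So by Corollary \ref{cor:inv}(a) and Lemma \ref{lem:orbit}(ii),
\[
\gamma\,\langle|X_{\ell,s}|\rangle_J\le q_m\int_J|X_{\ell,s}|
=\sum_{k=0}^{q_m-1}\int_{J+k\alpha}|X_{\ell,s}|+O(1)=O\bigl(1+\|X_{\ell,s}\|_1\bigr).
\]
By \eqref{eq:var}, $\|X_{\ell,s}\|_1\le\sigma_{\ell,s}\le\sigma_{r,s}+O(1)$. Thus Lemma \ref{lem:JN} applies to $X_{r,s}$ with $K=O(1+\sigma_{r,s})$.
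\end{proof}

\subsection{Blocks of equal variance}

\begin{prop}\label{prop:CLT}
If $\sigma_N\to\infty$, then $\phi_{0,N}(t/\sigma_N)\to e^{-t^2/2}$ for every $t\in\R$.
\end{prop}

\begin{proof}
Fix $t$ and allow the constants to depend on it. For large $N$ put $\sigma=\sigma_N$ and $L=\lfloor\sqrt\sigma\rfloor$. For $0\le j<L$ let $m_j$ be the least $m$ with $\sigma_m\ge\sigma\sqrt{j/L}$, and let $m_L=N$. Then $0=m_0\le m_1\le\dots\le m_L$. Corollary \ref{cor:inv}(c) shows that $\sigma_{m+1}-\sigma_m=O(1)$, so
\[
\sigma_{m_j}=\sigma\sqrt{j/L}+O(1)\qquad(0\le j\le L).
\]
Apply \eqref{eq:var} to the indices $0\le m_{j-1}\le m_j$, and then Proposition \ref{prop:third}. This gives
\[
\sigma_{m_{j-1},m_j}^2=\sigma^2/L+O(\sigma),\qquad \|X_{m_{j-1},m_j}\|_3=O(\sigma/\sqrt L).
\]
The blocks have mean zero and $1/\sigma\le L^{-2}$, so Taylor's formula yields
\[
\phi_{m_{j-1},m_j}(t/\sigma)=1-\frac{t^2}{2L}+O(L^{-3/2}).
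\]
Finally we use \eqref{eq:char} at each of $m_1,\dots,m_{L-1}$. Since characteristic functions are bounded by $1$,
\[
\phi_{0,N}(t/\sigma)=\prod_{j=1}^L\Bigl(1-\frac{t^2}{2L}+O(L^{-3/2})\Bigr)+O(L/\sigma)\longrightarrow e^{-t^2/2}.\qedhere
\]
\end{proof}

\section{Proof of the temporal CLT}\label{sec:proof}

It remains to verify the hypothesis of Proposition \ref{prop:CLT}, and to replace the integral over $\T$ by an average along an orbit.

\subsection{Divergence of the variance}

\begin{lem}\label{lem:diverge}
If $f$ is not an $L^2$ coboundary, then $\sigma_N\to\infty$.
\end{lem}

\begin{proof}
Otherwise some subsequence of $(G_N)$ is bounded in $L^2$, and a further subsequence has a weak limit $g$. By \eqref{eq:time} with $k=1$, the functions $G_N-G_N\circ R_\alpha$ tend uniformly to $f$. Hence $f=g-g\circ R_\alpha$.
\end{proof}

\begin{lem}\label{lem:eigen}
If $f_\beta$ is an $L^2$ coboundary, then $\beta\in\Z\alpha+\Z$.
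\end{lem}

\begin{proof}
Let $f_\beta=g-g\circ R_\alpha$. Since $f_\beta\equiv-\beta$ modulo $1$, the function $u=e^{2\pi ig}$ satisfies $u\circ R_\alpha=e^{2\pi i\beta}u$. Some Fourier coefficient $\hat u(j)$ is nonzero, and for this $j$ we get $e^{2\pi ij\alpha}=e^{2\pi i\beta}$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:BV}}

We prove the following version, which names the constants.

\begin{thm}\label{thm:precise}
Suppose that $f$ is not an $L^2$ coboundary, and define $N=N(n)$ by $q_N\le n<q_{N+1}$. Then \eqref{eq:TCLT} holds for every $x\in\T$ with
\[
A_n=G_N(x),\qquad B_n=\sigma_N\to\infty .
\]
\end{thm}

Together with Lemma \ref{lem:eigen}, this gives Theorem \ref{thm:BV}. Under the hypotheses of Theorem \ref{thm:main} we have $\|j\alpha-\beta\|>0$ for all $j\ne0$, and also for $j=0$ because $0<\beta<1$. So $\beta\notin\Z\alpha+\Z$, and Theorem \ref{thm:main} follows as well.

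\begin{proof}[Proof of Theorem \ref{thm:precise}]
Write $\sigma=\sigma_N$, which tends to infinity by Lemma \ref{lem:diverge}. Fix $t\in\R$, allow the constants to depend on it, and set
\[
F(y)=\frac1n\sum_{j=1}^n e^{-itG_N(y+j\alpha)/\sigma}.
\]
We claim that $F$ is nearly constant. Since $\sigma\le\|G_N\|_\infty=O(n)$, for large $n$ there is an $m$ with $q_m\le n/\sqrt\sigma<q_{m+1}$. By \eqref{eq:ratio}, $q_N/q_m\le n/q_m=O(\sqrt\sigma)$. Write any $w\in\T$ as $k\alpha+h$ according to \eqref{eq:dec}. Translation by $k\alpha$ shifts the range of summation by $k$, so
\[
|F(x+k\alpha)-F(x)|\le2k/n\le2\sigma^{-1/2}.
\]
Translation by $h$ is controlled by \eqref{eq:space}:
\[
|F(x+k\alpha+h)-F(x+k\alpha)|=O\Bigl(\frac{1+q_N/q_m}{\sigma}\Bigr)=O(\sigma^{-1/2}).
\]
Thus $F(x)=F(x+w)+O(\sigma^{-1/2})$ for every $w$, as claimed. Integrating over $w$ gives $F(x)=\phi_{0,N}(-t/\sigma)+O(\sigma^{-1/2})$.

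By \eqref{eq:time} and \eqref{eq:ratio},
\begin{equation}\label{eq:reduction}
S_j(x)-A_n=-G_N(x+j\alpha)+O(1)\qquad(1\le j\le n).
\end{equation}
Therefore
\[
\frac1n\sum_{j=1}^n e^{it(S_j(x)-A_n)/B_n}=F(x)+O(1/\sigma)=\phi_{0,N}(-t/\sigma)+O(\sigma^{-1/2}).
\]
The right side tends to $e^{-t^2/2}$ by Proposition \ref{prop:CLT}, and L\'evy's continuity theorem gives \eqref{eq:TCLT}.
\end{proof}

\begin{rem}
One may also take for $A_n$ and $B_n$ the mean and standard deviation of $S_1(x),\dots,S_n(x)$. Indeed, by \eqref{eq:space} the function $G_N$ is constant up to $O(1)$ on each arc $x+j\alpha+[0,1/n]$, $1\le j\le n$, and these arcs have bounded overlap by Lemma \ref{lem:orbit}(ii). So \eqref{eq:reduction} and Proposition \ref{prop:third} give
\[
\frac1n\sum_{j=1}^n|S_j(x)-G_N(x)|^3=O\bigl(1+\|G_N\|_3^3\bigr)=O(1+\sigma_N^3).
\]
Hence the first two moments converge in Theorem \ref{thm:precise}. If instead $f=g-g\circ R_\alpha$ with $g\in L^2$, then $\sigma_N\le2\|g\|_2$, and the same estimate shows that the standard deviation stays bounded. So for badly approximable $\alpha$ and mean zero $f$ of bounded variation, the temporal CLT holds as soon as the standard deviation tends to infinity, as Borda expected \cite[after Theorem 6]{Bo}.
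\end{rem}

\end{document}
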